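\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\dbar}{\bar\partial}
\newcommand{\w}{\wedge}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Pk}{{\mathbb P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Pj}{{\mathcal P}}
\newcommand{\Ok}{{\mathcal O}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\CH}{{\mathcal{CH}}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\ev}{\operatorname{ev}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\title[Koppelman formulas from the Koszul complex]
{Koppelman formulas on projective varieties from the Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

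\begin{abstract}
Let $X\subset\Pk^N$ be a possibly non-reduced subvariety of pure dimension
and let $L=\Ok(1)|_X$. We give a short proof of Andersson's theorem that
the vanishing of $H^q(X,L^{s-q})$, for $q\ge1$ and $s\ge\reg X-1$, is realized
by an explicit integral operator. Our kernel is the product of the
Bochner--Martinelli form and the residue current of a Koszul complex built from
the coordinate ring of $X$. It contains neither Hefer forms nor weights,
and $X$ need not be irreducible.
\end{abstract}

\maketitle

\section{Introduction}

Global integral formulas for the $\dbar$-equation were given on $\Pk^N$ by
G\"otmark, \cite{G}, on projective complete intersections by Henkin and
Polyakov, \cite{HP}, and on general projective varieties by Andersson,
\cite{A}. The purpose of this note is to obtain the main theorem of \cite{A}
from a simpler kernel.

\smallskip
Let $X\subset\Pk^N$ be a subvariety of pure dimension $n$, and let $L$ be the
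restriction of $\Ok(1)$. If $X$ is a manifold, we let $\A^q$ denote the
sheaf of smooth $(0,q)$-forms. If $X$ is singular or non-reduced, $\A^q$ is
the sheaf of currents of Andersson--Samuelsson, \cite{AS}, and
Andersson--L\"ark\"ang, \cite{AL}, which is generated from the smooth forms by
local Koppelman operators; see Section~\ref{prel}.

Let $S=\C[z_0,\ldots,z_N]$, let $J$ be the homogeneous ideal of $X$, and let
\begin{equation}\label{res}
\cdots\to F_2\to F_1\to F_0=S,\qquad F_k=\bigoplus_i S(-d_k^i),
\end{equation}
be the minimal free resolution of $M=S/J$. The Castelnuovo--Mumford regularity
of $X$ is $\reg X=1+\max_{k,i}(d_k^i-k)$.

\begin{thm}\label{main}
Let $X\subset\Pk^N$ have pure dimension; it may be reducible and non-reduced.
If $q\ge1$ and $s\ge\reg X-1$, then formula \eqref{KP} below defines an
integral operator
$$
\K\colon\A^q(X,L^{s-q})\to\A^{q-1}(X,L^{s-q}),
$$
and $\dbar\K\phi=\phi$ for every $\dbar$-closed $\phi$.
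\end{thm}

For irreducible $X$ the existence of such an operator is
\cite[Theorem~1.1]{A}. As in that paper, all that is needed of $t=s-q$ is that
\begin{equation}\label{cond}
d_k^i\le t+N\quad\text{for all $i$ and all $k\le N-q$}.
\end{equation}
We also recover the extension operator for holomorphic sections, and Koppelman
formulas for all powers of $L$.

\smallskip
The kernel in \cite{A} starts from the residue current of \eqref{res}. To turn
this vector-valued current into a differential form one chooses polynomial
Hefer forms for all the mappings in \eqref{res}, transfers them to $\Pk^N$ as
in \cite{AG,AN}, and balances the degrees by powers of a weight. Under
\eqref{cond} some of these powers may be negative. They are handled by a cutoff
and a passage to the limit, and this is where irreducibility enters.

We avoid these steps by using another resolution of $\Ok_X$. Its terms already
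consist of differential forms, and its differential is the contraction that
occurs in the Koppelman formula. Its residue current $R$ can therefore be
multiplied directly by the Bochner--Martinelli form $B$, and the kernel is the
top degree part of $R\w B$. Condition \eqref{cond} serves only to show that
the complex is exact in the relevant range.

The complex comes from Beilinson's resolution of the diagonal, \cite{Be}, and its
exactness is a standard computation of Tor in two ways. The residue
currents are those of Andersson and Wulcan, \cite{AW1}, and the calculus with
$\nabla$ and $B$ is from \cite{A1,G}. It was observed in \cite{A} that only
the first $N-q$ steps of a resolution act on $(0,q)$-forms. To our knowledge,
the use of the residue current of Beilinson's complex as a kernel is new.

\begin{remark}\label{conv}
The local operators in \cite{AS,AL} are written with the Euclidean form $B$.
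The kernel in \cite{A}, like ours, contains the Fubini--Study one, and it is
there regarded as being of the same type. We follow this convention and allow
any Hermitian metric in the operators that generate $\A^*$. So that nothing
is left implicit, we verify that the local theory holds in this generality.
If only the Euclidean metric is allowed, our solution can be moved into the
resulting subsheaf by finitely many local operators; see Remark~\ref{eucl}.
There is no such distinction when $X$ is smooth.
\end{remark}

Section~\ref{prel} recalls the local theory. The proof of Theorem~\ref{main}
occupies Sections~\ref{current} and~\ref{global}. Section~\ref{local}, which is
purely local, contains the verification mentioned in Remark~\ref{conv}.

\section{Some preliminaries}\label{prel}

Let $p=N-n$. We may assume that $p\ge1$, since projective space is a hyperplane
in a larger one. In this section $X$ is defined by an ideal sheaf $\J$ in a
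pseudoconvex domain $\Omega\subset\C^N$, and $Z$ is the underlying reduced
space. We let $X_{reg}$ be the set where $Z$ is smooth and $\Ok_X$ is
Cohen--Macaulay, and $X_{sing}$ its complement in $Z$.

\subsection{Residue currents}
We use the calculus of pseudomeromorphic currents, see \cite{AW3} or
\cite[Section~2]{AL}. This class is preserved by $\dbar$, by multiplication
with smooth forms, by tensor products, and by proper direct images under
modifications and projections. We say that $\chi_\epsilon$ \emph{cuts off}
$V=\{h=0\}$ if $\chi_\epsilon=\chi(|h|^2/\epsilon)$, where $h$ is a holomorphic
tuple and $\chi$ is smooth, $0$ near $0$, and $1$ near $\infty$.
If $\tau$ is pseudomeromorphic, then $\chi_\epsilon\tau$ and
$\dbar\chi_\epsilon\w\tau$ have pseudomeromorphic limits. So has
$\chi_\epsilon\beta\w\tau$ if $\beta$ is almost semi-meromorphic with Zariski
singular support $V$, and this limit is the definition of $\beta\w\tau$.
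A current $\tau$ with support on $Z$ has the standard extension property, SEP,
if $\chi_\epsilon\tau\to\tau$ whenever $V\cap Z$ is nowhere dense in $Z$.
The \emph{dimension principle} says that a pseudomeromorphic $(*,k)$-current
vanishes if its support lies in a variety of codimension greater than $k$.

Let $(E,a)$ be a finite resolution of $\Ok_X$ by Hermitian vector bundles, where
$E_0$ may have any rank, and let $e$ be a holomorphic section of $E_0$ that is
mapped to $1\in\Ok_X$. Outside $Z$ the complex is pointwise exact. There we let
$u=u_1+u_2+\cdots$ consist of the successive solutions of minimal norm to
\begin{equation}\label{u}
a_1u_1=e,\qquad a_{k+1}u_{k+1}=\dbar u_k.
\end{equation}
As usual the signs are arranged so that $a$ anticommutes with $\dbar$. Put
$\nabla_a=a-\dbar$. If $\chi_\epsilon$ cuts off $Z$, then
\begin{equation}\label{Reps}
R^\epsilon=e-\nabla_a(\chi_\epsilon u)=(1-\chi_\epsilon)e+\dbar\chi_\epsilon\w u
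\end{equation}
is smooth and $\nabla_a$-closed. The following facts are from \cite{AW1,AW2};
see also \cite[Section~2]{ALLS} and \cite[Section~3]{AS}.

\begin{itemize}
\item[(R1)] The form $u$ is almost semi-meromorphic, and $R^\epsilon$ tends to a
pseudomeromorphic current $R^E=R^E_p+R^E_{p+1}+\cdots$ with support on $Z$,
where $R^E_k$ is an $E_k$-valued $(0,k)$-current. The limit does not depend on
the choice of $e$.
\item[(R2)] $R^E$ has the SEP. For $k>p$ there is a variety
$X_k\subset X_{sing}$, of codimension at least $k+1$ in $\Omega$, outside of
which $R^E_k=\theta_kR^E_{k-1}$ for a smooth form $\theta_k$.
\end{itemize}
The last assertion in (R1) is the theorem, \cite[Theorem~1.1]{AW1}, that the
residue current of a resolution is annihilated by the image of $a_1$.
We call the resolution \emph{normalized} if $e$ is a frame for $E_0$.

\subsection{Currents on $X$}
Let $\CH_X$ be the sheaf of $\dbar$-closed pseudomeromorphic $(N,p)$-currents
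$\mu$ such that $\J\mu=0$. Following \cite{AL}, a section $\phi$ of
$\W_X^{0,q}$ is an $\Ok$-linear mapping $\mu\mapsto\phi\w\mu$ from $\CH_X$ to the
pseudomeromorphic $(N,p+q)$-currents with support on $Z$ and the SEP.
It is thus determined by its restriction to $X_{reg}$. It is \emph{smooth} if
it is multiplication by a smooth form in $\Omega$, and $\dbar v=\phi$ means that
$\dbar(v\w\mu)=\phi\w\mu$ for all $\mu$. For reduced $X$ these objects are the
pseudomeromorphic $(0,q)$-currents on $X$ with the SEP, and the equation
$\dbar v=\phi$ then holds in the usual current sense as well.
We need two facts from \cite[Sections 2--7]{AL}.

\begin{itemize}
\item[(X1)] If $E$ is normalized, then locally
$R^E\w dz_1\w\cdots\w dz_N=c\mu$, where $\mu$ is a tuple in $\CH_X$ and $c$ is an almost
semi-meromorphic matrix that is smooth near $X_{reg}$. Applying $c$ to
$\mu\w\phi$ defines a current $R^E\w\phi$ with the SEP, for $\phi$ in
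$\W_X^{0,*}$.
\item[(X2)] At a point of $X_{reg}$ take coordinates $z=(z',z'')$ with
$Z=\{z''=0\}$. Each $\mu$ in $\CH_X$ is a holomorphic form times
$\bigwedge_j\dbar(1/(z''_j)^\kappa)$ for some $\kappa$. The sheaf $\Ok_X$ is free
over $\Ok_Z$, and in a basis each $\phi$ in $\W_X^{0,*}$ has coefficients that are
currents on $Z$. These are the direct images of $\phi\w\mu$ under $z\mapsto z'$,
as $\mu$ runs through the dual basis of $\CH_X$, and $\phi$ is smooth if they
are.
\end{itemize}

\subsection{Local Koppelman formulas}
Our kernels on $\Omega_\zeta\times\Omega_z$ contain no differentials $dz_j$,
and a lower index denotes the degree in $d\zeta$. Let $\delta$ be contraction
with
$$
\eta=2\pi i\sum_1^N(\zeta_j-z_j)\frac{\partial}{\partial\zeta_j},
$$
and let $\nabla=\delta-\dbar$. Given a smooth Hermitian metric, let $b$ be the
$(1,0)$-form of minimal norm with $\delta b=1$ outside the diagonal $\Delta$.
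The Bochner--Martinelli form $B=\sum_{k=1}^N b\w(\dbar b)^{k-1}$ is locally
integrable and satisfies, see \cite{A1},
\begin{equation}\label{BM}
\nabla B=1-[\Delta],
\end{equation}
where only the part of $[\Delta]$ of full degree in $d\zeta$ is retained.
On the blow-up of $\Delta$ we have $\eta=\sigma\eta'$, where $\sigma$ defines the
exceptional divisor and $\eta'\ne0$. Hence $\sigma b$ and $\sigma^kB_k$ are smooth
there, so $B$ is almost semi-meromorphic.

Let $(E,a)$ be a normalized free resolution. A \emph{Hefer form} is a sum $H$ of
holomorphic $E_k^*$-valued $(k,0)$-forms $H_k$ such that\footnote{In
\cite{AS,AL}, $H$ is the row $\ell=0$ of a family $H^\ell_k$. Only its class
modulo $\J(z)$ enters the operators. Any two solutions of \eqref{hefer} are
homotopic, so each class comes from such a family. One may also admit smooth
Hefer forms, as in \cite{A}; no proof below is affected.}
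\begin{equation}\label{hefer}
H_0e=1,\qquad \delta H_k=H_{k-1}a_k(\zeta)\quad\text{modulo }\J(z).
\end{equation}
A \emph{weight} is a smooth form $g=\sum g_k$, with $g_k$ of bidegree $(k,k)$,
such that $\nabla g=0$ and $g_0=1$ on $\Delta$. Let $\Omega'\Subset\Omega$, and
let $g$ be a weight on $\Omega\times\Omega'$ with compact support in $\zeta$.
The associated \emph{local operators} are
\begin{equation}\label{TQ}
T\phi=\int_\zeta(g\w HR^E\w B)_N\w\phi,\qquad
Q\phi=\int_\zeta(g\w HR^E)_N\w\phi .
\end{equation}
More precisely, $T\phi\w\mu$ is the direct image under $(\zeta,z)\mapsto z$ of
the integrand times $\mu(z)$, where $B$ multiplies the tensor product of
$(R^E\w\phi)(\zeta)$ and $\mu(z)$ as in Section~2.1. The SEP is inherited from
$\mu$, so $T\phi$ is a section of $\W_X^{0,*}$ over $X\cap\Omega'$. Clearly $Q\phi$ is
smooth, and so is $T\phi$ outside the support of $\phi$.

By definition, $\A^*$ is the smallest subsheaf of $\W_X^{0,*}$ that contains the
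smooth forms, is a module over them, and is preserved by the operators $T$
from all local embeddings of $X$.

\begin{thm}\label{loc}
If $\phi$ is a section of $\A^*$, then $\phi$ is smooth on $X_{reg}$,
$\dbar\phi$ is in $\A^*$, and
\begin{gather}
\nabla_a(R^E\w\phi)=-R^E\w\dbar\phi,\label{dom}\\
\phi=\dbar T\phi+T\dbar\phi+Q\phi\quad\text{on }X\cap\Omega'.\label{lockopp}
\end{gather}
\end{thm}

For the Euclidean metric this is proved in \cite{AS} and \cite[Section~11]{AL},
and it is also the local input in \cite{A}. A proof for an arbitrary metric is
given in Section~\ref{local}.

\section{A residue current associated to $X$}\label{current}

We return to $X\subset\Pk^N$. Fix $0\le q\le n$ and an integer $t$ satisfying
\eqref{cond}, and put
$$
m=t+N,\qquad r=N-q\ge1 .
$$
In homogeneous coordinates, let $\delta$ be contraction with
$-2\pi i\sum_0^N z_j\,\partial/\partial\zeta_j$. In the chart $\zeta_0=1$,
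\begin{equation}\label{ell}
\delta\, d\zeta_j=2\pi i(\zeta_jz_0-z_j)=:\ell_j,\qquad j=1,\ldots,N,
\end{equation}
so for $z_0=1$ this is the same $\delta$ as before. Consider the vector bundles
$$
C_k=\Lambda^kT^*_{1,0}\Pk^N\otimes\Ok(k-m)\otimes_\C M_{m-k}
$$
over $\Pk^N_\zeta$, where $M_j$ is the part of $M$ of degree $j$. Thus a section of
$C_k$ is a $(k,0)$-form in $\zeta$ whose coefficients are homogeneous
polynomials in $z$ of degree $m-k$, taken modulo $J$. We have mappings
$\delta\colon C_k\to C_{k-1}$, and setting $z=\zeta$ gives a mapping
$\ev\colon\Ok(C_0)\to\Ok_X$.

\begin{lma}\label{exact}
The sequence
$\Ok(C_r)\xrightarrow{\delta}\cdots\xrightarrow{\delta}\Ok(C_0)
\xrightarrow{\ev}\Ok_X\to0$
is exact.
\end{lma}

\begin{proof}
Replacing $M$ by any graded module $P$ gives a complex of sheaves $C(P)$, which
is an exact functor of $P$. In the chart $\zeta_0=1$, the complex $C(S(-d))$ is
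the part of degree $m-d$ of the Koszul complex of $\ell_1,\ldots,\ell_N$ over
$$
\Ok[z_0,\ldots,z_N]=\Ok[z_0,\ell_1,\ldots,\ell_N].
$$
Hence it vanishes if $d>m$, and if $d\le m$ it is a resolution of $\Ok(-d)$ via
evaluation at $z=\zeta$.

Computing the homology of the double complex $C(F_\bullet)$ in both orders, we
find that $C(M)$ has the same homology as the complex
$\F'_k=\bigoplus_{d_k^i\le m}\Ok(-d_k^i)$. By \eqref{cond}, $\F'$ agrees in
degrees $k\le r$ with the resolution of $\Ok_X$ induced by \eqref{res}.
Its homology is therefore $\Ok_X$ in degree $0$, and zero in degrees
$1,\ldots,r-1$.
\end{proof}

Give the bundles $C_k$ Hermitian metrics, for instance those induced from
$\C^{N+1}$. Locally the sequence in Lemma~\ref{exact} can be continued to the
left to a finite Hermitian resolution of $\Ok_X$. By \eqref{u}, the components
of degree $k\le r$ of its residue current do not depend on the continuation, and
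by (R1) they do not depend on $e$. They therefore define a global current
$$
R=R_p+\cdots+R_r
$$
on $\Pk^N$. Since $R_k$ takes values in $C_k$, it is a current of bidegree
$(k,k)$ in $\zeta$ and a polynomial in $z$ modulo $J$.

\begin{prop}\label{type}
Each point of $X$ lies in a ball $\Omega$, in a standard affine chart, where there
are a normalized free resolution $(E,a)$ and a Hefer form $H$ such that
$R_k=H_kR^E_k$ for $k\le r$.
\end{prop}

\begin{proof}
Say that the chart is $\zeta_0=1$, and take $e=z_0^m$. Since $\ev e=1$,
Lemma~\ref{exact} gives
$$
\Ok(C_0)=\Ok e+\delta\Ok(C_1),\qquad \Ok e\cap\delta\Ok(C_1)=\J e .
$$
Let $E_0\subset C_0$ be the line bundle spanned by $e$. By the first equality,
$\delta\colon C_1\to C_0/E_0$ is surjective, so its kernel $E_1$ is a subbundle
of $C_1$. By the second one, if we replace $C_0,C_1$ by $E_0,E_1$ in the
resolution that defines $R$, we get a normalized resolution $(E,a)$. We give it the
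induced metrics. Every solution of $\delta u_1=e$ lies in $E_1$, so
the minimal solutions \eqref{u} are unchanged. Thus $R^E_k=R_k$ for $k\le r$.

For $k\le r$ let $H_k$ be the inclusion $E_k\subset C_k$, followed by setting
$z_0=1$. Then \eqref{hefer} holds because $a_k=\delta$. It can be solved
successively for $k>r$, since the Koszul complex of $\zeta-z$ on the Stein space
$\Omega\times(X\cap\Omega)$ is exact in positive degrees.
\end{proof}

\section{Global solutions}\label{global}

For the Fubini--Study metric we have, cf.\ \cite{G},
$$
b=\frac1{2\pi i}\,
\frac{(\bar z\cdot\zeta)\,\bar\zeta\cdot d\zeta-|\zeta|^2\,\bar z\cdot d\zeta}
{|\zeta|^2|z|^2-|\bar\zeta\cdot z|^2}.
$$
Hence $B_k=b\w(\dbar b)^{k-1}$ is a global form with values in
$\Ok_\zeta(k)\otimes\Ok_z(-k)$, and $R_k\w B_{N-k}$ takes values in
$\Ok_\zeta(-t)\otimes L_z^t$. For $L^t$-valued $\phi$ we can thus define
\begin{equation}\label{KP}
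\K\phi=\int_\zeta(R\w B)_N\w\phi,\qquad \Pj\phi=\int_\zeta R_N\w\phi ,
\end{equation}
with the same interpretation as in \eqref{TQ}. If $q\ge1$, then $R$ has no
component of degree $N$, so $\Pj=0$. If $q=0$, then $\Pj\phi$ is an element of $M_t$.

\begin{thm}\label{kopp}
Assume that $0\le q\le n$ and that \eqref{cond} holds. If $j\ge q$ and
$\phi\in\A^j(X,L^t)$, then $\K\phi\in\A^{j-1}(X,L^t)$ and
\begin{equation}\label{globkopp}
\phi=\dbar\K\phi+\K\dbar\phi+\Pj\phi .
\end{equation}
\end{thm}

\begin{proof}
With the notation of Proposition~\ref{type}, $R^E_k\w\phi=0$ for $k>r$, since its
degree in $d\bar\zeta$ exceeds $N$. So locally
\begin{equation}\label{same}
R\w\phi=HR^E\w\phi,\qquad R\w\dbar\phi=HR^E\w\dbar\phi .
\end{equation}
We prove the theorem near a given point $x\in X$. Take
$x\in\Omega'\Subset\Omega$ with $\Omega$ as in the proposition. By a partition
of unity we may assume that $\phi$ either has support in $\Omega'$ or vanishes
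near $x$.

In the first case, let $\rho(\zeta)$ be a cutoff function in $\Omega$ that is $1$
near $\overline{\Omega'}$. Then $g=\rho-\dbar\rho\w B$ is a weight that equals $1$
on $\Omega'\times\Omega'$. By \eqref{same}, $\K\phi=T\phi$,
$\K\dbar\phi=T\dbar\phi$ and $\Pj\phi=Q\phi$ on $X\cap\Omega'$. Thus $\K\phi$ is in
$\A^*$ there, and \eqref{globkopp} is \eqref{lockopp}.

In the second case, for $z$ near $x$ and $\zeta$ near the support of $\phi$, the
form $B$ is smooth and $\nabla B=1$. In particular $\K\phi$ is smooth near $x$.
By \eqref{same}, \eqref{hefer} and \eqref{dom} we have
$\nabla(R\w\phi)=-R\w\dbar\phi$, and hence
\begin{equation}\label{off}
\nabla(B\w R\w\phi)=R\w\phi+B\w R\w\dbar\phi
\end{equation}
modulo $\J(z)$. Integrating the part of degree $N$ in $d\zeta$ over $\Pk^N$, we
get $-\dbar\K\phi=\Pj\phi+\K\dbar\phi$. This is \eqref{globkopp} near $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
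We may assume that $q\le n$, since otherwise $\A^q=0$. For $k\le N-q$,
$$
d_k^i\le\reg X-1+k\le s-q+N,
$$
so \eqref{cond} holds with $t=s-q$. Since $\Pj=0$, the theorem follows from
Theorem~\ref{kopp}.
\end{proof}

The operator $\K$ is locally of the form \eqref{TQ}, so it is intrinsic in the
sense of \cite{A}. When $X$ is reduced, \eqref{KP} is an integral over $X$, taken
as a principal value at $X_{sing}$, cf.\ \cite{AS}. Only $B_1,\ldots,B_n$ occur,
so locally on $X_{reg}$ the kernel is $O(|\zeta-z|^{1-2n})$.

If $t\ge\reg X-1$, then \eqref{cond} holds with $q=0$. In this case
\eqref{globkopp} shows that the polynomial $\Pj\phi$ extends a given holomorphic
section $\phi$ of $L^t$ to $\Pk^N$.

\begin{remark}
Weights are needed only when \eqref{cond} fails. Let $t$ be any integer, form $R$
with $r=N$ and $m=\max d_k^i$, and put
$$
g=\alpha^{t+N-m}\w(\rho-\dbar\rho\w B),\qquad
\alpha=\frac{z\cdot\bar\zeta}{|\zeta|^2}
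+\dbar\,\frac{\bar\zeta\cdot d\zeta}{2\pi i|\zeta|^2}.
$$
Here $\alpha$ is the weight used in \cite{G,A}, and $\rho$ is a cutoff function
on $\Pk^N\times\Pk^N$ that is $1$ near $\Delta$ and has support where
$z\cdot\bar\zeta\ne0$. Since $g$ is smooth, $\nabla g=0$ and $g_0=1$ on $\Delta$,
the proof of Theorem~\ref{kopp} applies with $g\w R$ in place of $R$. This gives
\eqref{globkopp} for $L^t$-valued forms of all degrees.
\end{remark}

\begin{ex}
Let $X=\{f=0\}$ be a curve of degree $d$ in $\Pk^2$, and let $q=1$. Then
\eqref{cond} means that $t\ge d-2$. In the proof of Proposition~\ref{type} we have
$a_1=fa'$ with $a'$ pointwise surjective. Thus $u_1=h/f$, where $h$ is the smooth
$(1,0)$-form of minimal norm such that $\delta h=f(\zeta)e$ modulo $f(z)$.
The kernel of $\K$ is locally $\dbar(1/f)\w h\w b$. It has the same shape as the
kernels in \cite[Section~8]{A}, but $h$ is now determined by the metric.
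\end{ex}

\section{The local operators}\label{local}

Here we prove Theorem~\ref{loc} for an arbitrary Hermitian metric. The
induction in Lemma~\ref{bdry} and the regularization that follows it are taken
from \cite{AS,AL}. In this section $R$ stands for $R^E$, with $E$ normalized.

\begin{lma}\label{smooth}
Sections of $\A^*$ are smooth on $X_{reg}$.
\end{lma}

\begin{proof}
Since $T\phi$ is smooth outside the support of $\phi$, it is enough to prove that
$T\phi$ is smooth near $x\in X_{reg}$ when $\phi$ is smooth with support near $x$.
Take coordinates as in (X2). We must show that the direct image of $T\phi\w\mu$
under $z\mapsto z'$ is smooth.

Use $z'$ and $y=(\zeta'-z',\zeta'',z'')$ as coordinates on the product. By (X1) and
(X2), $R(\zeta)\w\mu(z)$ is a smooth form times a pseudomeromorphic current $\tau$ in
$y$ alone. The diagonal is also defined by equations in $y$ alone, so its blow-up
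is the product of the $z'$-space and a blow-up $\Pi$ of the $y$-space. Any
pseudomeromorphic current is the direct image of one under a given modification,
\cite[Proposition~1.2]{A2}, so $\tau=\Pi_*\tilde\tau$. Now $\sigma^NB$ is smooth
on the blow-up. Hence the coefficients of the direct image in question are
obtained by applying the fixed current $\sigma^{-N}\tilde\tau$ to test forms
that depend smoothly on $z'$.
\end{proof}

\begin{lma}\label{bdry}
If $\phi$ and $\psi$ are in $\A^*$ and $\dbar\phi=\psi$ on $X_{reg}$, then
$\dbar\phi=\psi$ and $\nabla_a(R\w\phi)=-R\w\psi$ everywhere.
\end{lma}

\begin{proof}
Let $\chi_\epsilon$ cut off $X_{sing}$. We claim that
\begin{equation}\label{claim}
\dbar\chi_\epsilon\w R\w\phi\to0,\qquad
\dbar\chi_\epsilon\w\phi\w\mu\to0\quad\text{for $\mu$ in $\CH_X$}.
\end{equation}
The lemma then follows from Lemma~\ref{smooth} and the SEP, on applying $\nabla_a$
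to $\chi_\epsilon R\w\phi$ and $\dbar$ to $\chi_\epsilon\phi\w\mu$.

Let $\omega_\ell$ be $R_{p+\ell}\w dz_1\w\cdots\w dz_N$, considered as an
$(n,\ell)$-current on $X$. Such currents can be represented in any local
embedding, see \cite{AL}. We count degrees and codimensions on $Z$ and its powers;
passing to an embedding adds the same number to both. In \eqref{TQ} the current
$R_{p+\ell}$ meets only those $B_k$ with $k\le n-\ell$. So the kernel of $T$ is a
sum of smooth forms times currents $\beta(\zeta,z)\w\omega_\ell(\zeta)$ of
antiholomorphic degree at most $n-1$, where $\beta$ is almost semi-meromorphic and
smooth outside the diagonal. By the definition of $\A^*$, the current
$\omega_\ell\w\phi$ is therefore locally a finite sum of direct images of smooth
forms times currents
$$
\Gamma_\ell=\omega_\ell(z^0)\w\bigwedge_{j=1}^\nu
\beta^j(z^j,z^{j-1})\w\omega^j_{\ell_j}(z^j)
$$
on $X^{\nu+1}$. It suffices to show that the pseudomeromorphic current
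$\tau_\ell=\lim\dbar\chi_\epsilon(z^0)\w\Gamma_\ell$ vanishes. We use induction
on $\nu$, and for fixed $\nu$ on $\ell$.

For $\nu=0$, apply $\nabla_a$ to the limit $\chi_\epsilon R\to R$. Let $\nu\ge1$.
Where $z^j\ne z^{j-1}$, $\Gamma_\ell$ is a smooth form times the tensor product
of a shorter current of the same kind and a current in $z^j,\ldots,z^\nu$.
Thus $\tau_\ell$ has support where $z^0=\cdots=z^\nu\in X_{sing}$. If $\ell\ge1$,
then (R2) and the vanishing of $\tau_{\ell-1}$ show that moreover
$z^0\in X_{p+\ell}$ on the support. For every $\ell$ the support therefore has
codimension at least $\nu n+\ell+1$. The antiholomorphic degree of $\tau_\ell$ is
at most $\nu(n-1)+\ell+1$, so $\tau_\ell=0$ by the dimension principle.

The second limit in \eqref{claim} is obtained as in the case $\ell=0$, with $\mu$
in place of $\omega_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{loc}]
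Assume first that both $\phi$ and $\dbar\phi$ are in $\A^*$. Then \eqref{dom}
holds by Lemma~\ref{bdry}. We prove \eqref{lockopp} near a point $x\in X_{reg}$.
If $\phi$ vanishes near $x$, it follows from the computation \eqref{off} with
$G=g\w HR$ in place of $R$. By Lemma~\ref{smooth} we may thus assume that $\phi$
is a smooth form in $\Omega$.

In the variables $(\zeta-z,z)$, the form $B_k$ and all its derivatives with
respect to $z$ and $\bar z$ are $O(|\zeta-z|^{1-2k})$. So $B$ is a smooth function
of $z$ with values in $L^1_{loc}$, and \eqref{BM} may be multiplied by $\mu(z)$.
The smooth form $G^\epsilon=g\w HR^\epsilon$ is $\nabla$-closed modulo $\J(z)$,
and $G^\epsilon_0=1$ on $\Delta$ near $Z$. Since $\J\mu=0$, we get
\begin{equation}\label{eps}
\dbar\big((G^\epsilon\w B)_N\w\mu\big)=[\Delta]\w\mu-G^\epsilon_N\w\mu .
\end{equation}
By \eqref{Reps}, $(G^\epsilon\w B)_N\w\mu$ has a pseudomeromorphic limit, which
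equals $(G\w B)_N\w\mu$ outside $\Delta$. The difference has antiholomorphic degree
$N+p-1$ and support on $\Delta\cap(Z\times Z)$, which has codimension $N+p$.
Hence it vanishes, and \eqref{eps} holds with $G$ in place of $G^\epsilon$.
Multiplying by $\phi(\zeta)$ and taking the direct image, we obtain \eqref{lockopp}
near $x$.

Thus $\dbar T\phi=\phi-T\dbar\phi-Q\phi$ on $X_{reg}\cap\Omega'$. The right hand
side is in $\A^*$, so by Lemma~\ref{bdry} the equality holds on $X\cap\Omega'$.
In particular, the sections $\phi$ of $\A^*$ such that $\dbar\phi$ is in $\A^*$ are
preserved by the operators $T$. They include the smooth forms and form a module
over them, so they make up all of $\A^*$.
\end{proof}

\begin{remark}\label{eucl}
Let $\A_0^*\subset\A^*$ be the subsheaf generated by the operators with Euclidean
$B$. Let $\phi$ in Theorem~\ref{main} be a $\dbar$-closed section of $\A_0^q$, and
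put $v=\K\phi$. A standard patching argument gives a solution in $\A_0^{q-1}$.
Choose finitely many Euclidean operators $T_j,Q_j$, and cutoff functions $\rho_j$
in the corresponding sets $\Omega_j'$, such that the interiors $V_j$ of
$\{\rho_j=1\}$ cover $X$. For $j=1,2,\ldots$ in turn, replace $v$ by
$$
v-\dbar(\rho_jT_jv)=(1-\rho_j)v+\rho_j(T_j\phi+Q_jv)-\dbar\rho_j\w T_jv .
$$
The new $v$ solves the same equation and is in $\A_0^*$ on $V_j$. It is also in
$\A_0^*$ wherever the old one was, because $T_j$ preserves $\A_0^*$ and yields
a smooth form outside the support of its argument. After the last step $v$ is
in $\A_0^*$ on all of $X$. If $q=1$, then $T_jv=0$, so $\K\phi$ is itself in
$\A_0^0$.
\end{remark}

\end{document}
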